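\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp threshold on thin convex domains]{The sharp existence threshold for supercritical Mean Field Equations on thin convex domains and a first order transition in Onsager's theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

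\begin{abstract}
Bartolucci and De Marchis proved that the Mean Field Equation has supercritical solutions on convex planar domains with large isoperimetric ratio. We find the exact asymptotics of the range of solvability, uniformly over all such domains. For an explicit $\Lambda(\om)$, there is a solution when $\lm\le(1-o(1))\Lambda(\om)$ and there is none when $\lm\ge(1+o(1))\Lambda(\om)$. We then solve the Microcanonical Variational Principle up to the first energy at which its solution is not unique. At that energy the entropy has a corner, and the ratio of its two slopes tends to $3$. This disproves a conjecture of Bartolucci on convex domains of second kind.
\end{abstract}
\maketitle

\section{Introduction}

The mean field limit of Onsager's theory of point vortices \cite{On} leads to a constrained maximization of the entropy \cite{clmp1,clmp2}. Let $\om\subset\R^2$ be \emph{simple}, that is, bounded by a rectifiable Jordan curve, and let $G$ be the inverse of $-\Delta$ with Dirichlet conditions. For a probability density $\omega$ on $\om$ put
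$$
\cS(\omega)=-\int_\om\omega\log\omega,\qquad \cE(\omega)=\frac12\int_\om\omega\,G\omega .
$$
The Microcanonical Variational Principle is
\begin{equation*}
S(E)=\sup\{\cS(\omega)\,:\,\cE(\omega)=E\}.\tag{MVP}
\end{equation*}
We write $E_0$ for the energy of the uniform density. We shall use two facts from \cite[Propositions 2.1--2.3]{clmp2}, in the form recalled in \cite[\S1]{BD}.

\smallskip
(M1) $S$ is continuous, and the supremum is attained for every $E>0$.

(M2) Every maximizer has the form $\omega=e^u/\int_\om e^u$, where $u=\lm G\omega$ for some $\lm\in\R$.
\smallskip

Thus $u$ solves the Mean Field Equation
\begin{equation*}
-\Delta u=\lm\frac{e^u}{\int_\om e^u}\ \text{ in }\om,\qquad u=0\ \text{ on }\pa\om,\tag*{$P(\lm,\om)$}
\end{equation*}
which is the Euler--Lagrange equation of $F_\lm(u)=\frac12\int|\nabla u|^2-\lm\log\int e^u$ and is invariant under similarities of the plane. Solutions are understood in $C^2(\om)\cap C(\overline\om)$. With $\lm=\mu\int_\om e^u$, they are the solutions of
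\begin{equation*}
-\Delta u=\mu e^u\ \text{ in }\om,\qquad u=0\ \text{ on }\pa\om.\tag*{$Q(\mu,\om)$}
\end{equation*}
Problem $P(\lm,\om)$ is always solvable for $\lm<8\pi$, and on a disk this condition is necessary. Domains on which it is solvable at $\lm=8\pi$ are said to be of second kind \cite{clmp2,CCL}.

\subsection{Existence and non existence of supercritical solutions on thin domains}

Let $N=N(\om)=|\pa\om|^2/|\om|$. The main theorem of Bartolucci and De Marchis \cite[\S1.1]{BD} guarantees solutions on convex domains up to $\lm\simeq\pi^2N/496$ as $N\to\infty$. For domains lying between the ellipses $\sqrt c\,\om_\rho$ and $\om_\rho=\{\rho^2x^2+y^2<1\}$, it guarantees solutions up to $\lm\simeq\frac{4\pi c}{(8-c)\rho}$. On $\om_\rho$ itself, the Pohozaev identity excludes solutions only beyond $\lm\simeq4\pi/\rho$, which is seven times larger. Later work concerns high energies \cite{BJLY}, the continuation of the branch \cite{B}, and domains of first kind \cite{BMa}. To our knowledge this gap has remained open.

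To state our result we need the one dimensional problem $-U''=\mu e^U$ in $(-h,h)$, $U(\pm h)=0$. Its solutions are
\begin{equation}\label{1d}
U(y)=2\log\frac{\cosh\theta}{\cosh(\theta y/h)},\qquad\text{where}\quad\frac{2\theta^2}{\cosh^2\theta}=\mu h^2 .
\end{equation}
Define $\theta_*=1.1996\ldots$ by $\theta_*\tanh\theta_*=1$, and let $\mu_*=2\theta_*^2/\cosh^2\theta_*=0.8784\ldots$ Solutions exist if and only if $\mu h^2\le\mu_*$. The smallest one, $U_{\mu,h}$, corresponds to the root $\theta\in[0,\theta_*]$. Its mass
$$
m(\mu,h)=\mu\int_{-h}^he^{U_{\mu,h}}=\frac{4\theta\tanh\theta}{h}=2\sqrt{2\mu}\,\sinh\theta
$$
is continuous and nondecreasing in each variable, and $m(\mu_*,1)=4$. We set $\Sigma_h=\R\times(-h,h)$.

\begin{definition}
A bounded convex domain $\om$ is \emph{normalized} if its minimal width is $2$, $\om\subset\Sigma_1$ and $(0,\pm1)\in\pa\om$. In this case $J$ denotes its projection on the $x$ axis, $L$ the length of $J$, and $2h(x)$ the length of the vertical section over $x$. We put
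$$
\Lambda(\om)=\int_Jm(\mu_*,h(x))\,dx .
$$
\end{definition}

The minimal width of a convex body is attained by a chord orthogonal to the two support lines. Hence every bounded convex domain is similar to a normalized one. Let $\lm^*(\om)$ be the supremum of all $\lm$ for which $P(\lm,\om)$ has a solution.

\begin{theorem}\label{t1}
{\rm(a)} Let $\om\subset\Sigma_1$ be simple. The minimal solutions of $Q(\mu,\om)$ with $\mu\in[0,\mu_*]$ form an analytic branch $\cG$. Along it $\lm$ increases strictly from $0$ to a value $\lm_\cG>\mu_*|\om|$, and each solution is a nondegenerate local minimizer of $F_\lm$.

{\rm(b)} For every $\eps>0$ there is $N_\eps$ such that every normalized convex domain with $N(\om)\ge N_\eps$ satisfies
$$
(1-\eps)\Lambda(\om)\le\lm_\cG\le\lm^*(\om)\le(1+\eps)\Lambda(\om).
$$
In particular $P(\lm,\om)$ is solvable for every $\lm\le(1-\eps)\Lambda(\om)$ and has no solution for $\lm>(1+\eps)\Lambda(\om)$.
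\end{theorem}

\begin{corollary}\label{c1}
Uniformly over convex domains, as $N\to\infty$,
$$
\Big(1-\frac{\theta_*^2}{2}-o(1)\Big)N\le\lm_\cG\le\lm^*(\om)\le(2+o(1))N .
$$
Both constants are optimal: the first is attained by triangles and the second by rectangles. For ellipses,
$$
\lim_{\rho\to0}\rho\,\lm^*(\om_\rho)=\int_{-1}^1m\big(\mu_*,\sqrt{1-s^2}\big)\,ds\approx4.31 .
$$
\end{corollary}

\begin{remark}
The constant $1-\theta_*^2/2\approx0.280$ replaces $\pi^2/496\approx0.020$, and $4.31$ replaces $4\pi/7\approx1.80$. For possibly non convex domains between $\sqrt c\,\om_\rho$ and $\om_\rho$, part {\rm(a)} gives solutions up to $\mu_*\pi c/\rho$, and $\mu_*>4/(8-c)$.
\end{remark}

The approximation of minimal solutions by one dimensional profiles is a familiar idea on thin domains, see Dancer \cite{D} and Zhang \cite{Z}. The main point of Theorem \ref{t1} is the upper bound, which concerns all solutions, with no assumption of stability or symmetry. A priori a solution could follow the larger profile in \eqref{1d}, oscillate along the domain, or carry a number of bubbles proportional to $L$. We exclude all of this by means of an inequality for the Hamiltonian of the vertical sections. The outcome, Proposition \ref{mass}, is that every solution of $Q(\mu,\om)$ has the same mass as the minimal one up to $o(L)$.

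\subsection{A first order transition for the Entropy on thin convex domains}

In \cite[\S1.4]{BD} the (MVP) is treated on $\om_\rho$ for $0\le E-E_0\le C\rho^2$, where $S$ is concave. On convex domains of second kind $S$ is convex for large $E$ \cite{BJLY}. It was asked in \cite[\S1.5]{BD} whether a single inflection point separates the two regimes.

Bartolucci \cite{B} obtained this picture under several hypotheses, one of which is that the set of maximizers be pathwise connected. He conjectured \cite[Conjecture 2]{B} that it holds on every convex domain of second kind, with $S$ analytic for $E>E_0$ and the maximizers forming an analytic curve. Benedetto, Caglioti and Nolasco \cite{BCN} found first order transitions, but on non convex dumbbell domains. We show that such a transition occurs on \emph{every} sufficiently thin convex domain.

Let $v$ be the variance of $G[1/|\om|]$ with respect to the uniform probability on $\om$. It is invariant under similarities and comparable with $N^{-2}$. Put
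$$
\hat\lm=\Big(\frac{36\pi\log N}{v}\Big)^{1/3},\qquad
\Phi(t)=\min_{s\ge0}\Big\{\frac{(t-s)^2}{2}+\gamma\sqrt s\Big\},\qquad\gamma=\Big(\frac23\Big)^{3/2}.
$$

\begin{theorem}\label{t2}
There is $N_0$ such that every normalized convex domain with $N\ge N_0$ has an energy $E_{\rm tr}>E_0$ with the following properties.

{\rm(a)} For $E\in[E_0,E_{\rm tr})$ the {\rm(MVP)} has exactly one solution, and it lies on $\cG$. On $(E_0,E_{\rm tr})$ the entropy is analytic and $S''<0$.

{\rm(b)} At $E_{\rm tr}$ there are at least two solutions. The entropy has a left derivative $-\lm_-$ and a right derivative $-\lm_+$ there, with $\lm_+<\lm_-$. The set of pairs $(E,\lm)$ of all maximizers is disconnected.

{\rm(c)} Uniformly over convex domains, as $N\to\infty$,
$$
E_{\rm tr}-E_0\sim v\hat\lm,\qquad\lm_-\sim\hat\lm,\qquad\lm_+\sim\hat\lm/3,
$$
and, locally uniformly in $t\ge0$,
$$
S(E_0+tv\hat\lm)=\log|\om|-v\hat\lm^2\big(\Phi(t)+o(1)\big).
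$$
\end{theorem}

So the conjecture fails, already on thin ellipses. The initial concave arc of $S$ ends at a corner rather than at a smooth inflection point, and it does so long before $\cG$ loses stability, since $\hat\lm=o(\lm_\cG)$. On $\om_\rho$ we have $v\sim\rho^2/(48\pi^2)$, so that
$$
\lm_-\sim12\pi\rho^{-2/3}|\log\rho|^{1/3},\qquad E_{\rm tr}-E_0\sim\frac{1}{4\pi}\rho^{4/3}|\log\rho|^{1/3}.
$$

\begin{remark}
The variable $s$ in $\Phi$ is the part of the excess energy stored in concentrated vorticity. The same minimization, with the same jump from $0$ to a fraction $2/3$, was found by Biskup, Chayes and Koteck\'y \cite{BCK} for the formation of droplets in two dimensions. We borrow this picture from them, but none of their results is used.
\end{remark}

\subsection{Open problems}

We do not prove that $S$ is convex on the whole of $(E_{\rm tr},\infty)$, nor that $P(\lm,\om)$ is solvable throughout the window $(\lm_\cG,\lm^*)$, whose length is $o(N)$. The question in \cite{BD} on the number of bending points of the global branch also remains open.

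\medskip
Section \ref{s2} proves Theorem \ref{t1}(a). Sections \ref{s3} and \ref{s4} contain the estimates on convex domains and the study of the limit problem. They are combined in Section \ref{s5} to prove Theorem \ref{t1}(b) and Corollary \ref{c1}. Section \ref{s6}, which does not use Sections \ref{s4} and \ref{s5}, proves Theorem \ref{t2}.

\section{The stable branch}\label{s2}

A solution of $Q(\mu,\om)$ is \emph{semistable} if $-\Delta-\mu e^u\ge0$ on $H^1_0(\om)$, and \emph{strictly stable} if the first eigenvalue of this operator is positive. It is classical \cite{CR} that below any bounded nonnegative supersolution there is a minimal solution $\underline u$, and that $\underline u$ is semistable. A strictly stable solution $u$ is minimal, because $w=u-\underline u\ge0$ satisfies $-\Delta w\le\mu e^uw$.

For $U=U_{\mu,h}$ let $\kappa^2$ be the first Dirichlet eigenvalue of $-\pa_y^2-\mu e^U$ on $(-h,h)$. This operator annihilates $2+yU'$, which is positive in $(-h,h)$ and equals $2-2\theta\tanh\theta$ at the endpoints. Therefore
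\begin{equation}\label{kappa}
\kappa^2\ge0,\quad\text{with equality if and only if }\mu h^2=\mu_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}{\rm(a)}]
For $\mu\in[0,\mu_*]$ the function $U_{\mu_*,1}(y)$ is a supersolution. So the minimal solution exists and satisfies $0\le u_\mu\le U_{\mu_*,1}$. Applying \eqref{kappa} on vertical lines, we get
$$
\int_\om|\nabla\xi|^2-\mu e^{u_\mu}\xi^2\ge\int_\om\xi_x^2\ge c(\om)\int_\om\xi^2,\qquad\xi\in H^1_0(\om).
$$
Thus $u_\mu$ is strictly stable. The implicit function theorem, applied to $u=\mu Ge^u$ in $C(\overline\om)$, continues it analytically through strictly stable, hence minimal, solutions. Since $u_\mu$ increases with $\mu$, we have $d\lm/d\mu>0$, and $\lm_\cG=\mu_*\int e^{u_{\mu_*}}>\mu_*|\om|$. The second variation of $F_\lm$ is the quadratic form above plus a nonnegative term, so it is coercive.
\end{proof}

The next fact is known \cite{B}. We include the short proof since our domains need not be smooth.

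\begin{lemma}\label{mono}
Along $\cG$ we have $d\cE/d\lm>0$ and $d\cS/d\lm=-\lm\,d\cE/d\lm$.
\end{lemma}

\begin{proof}
Let $\psi=G\omega$, let a dot denote $d/d\lm$, and let $\langle\cdot,\cdot\rangle$ be the covariance with respect to $\omega$. Then $\int\dot\omega\,\xi=\langle\psi+\lm\dot\psi,\xi\rangle$ for bounded $\xi$. Taking $\xi=\dot\psi$ and using stability,
$$
\langle\psi,\dot\psi\rangle=\int|\nabla\dot\psi|^2-\lm\langle\dot\psi,\dot\psi\rangle\ge0 .
$$
Hence $\dot\cE=\int\dot\omega\psi\ge\langle\psi,\psi\rangle>0$, and $\dot\cS=-\int\dot\omega\log\omega=-\lm\dot\cE$.
\end{proof}

\section{Estimates for arbitrary solutions on convex domains}\label{s3}

Let $\om=\{x\in J,\ g_-(x)<y<g_+(x)\}$ be normalized, with outer normal $\nu$, and write $z=(x,y)$. The concave functions $g_+$ and $-g_-$ are largest at $x=0$. So the vertical sections shrink as $|x|$ grows, and $x\nu_1\ge0$ on $\pa\om$. We also have
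$$
L\le|\om|\le2L,\qquad2L\le|\pa\om|\le2L+4,
$$
so that $N$, $L$ and $|\om|$ are comparable. By Blaschke's inequality (the inradius is at least one third of the minimal width), $\om$ contains a disk $B_{2/3}(z_0)$. Concavity gives
\begin{equation}\label{bulk}
h\ge\eps,\quad|g_\pm'|\le\frac{2}{\eps L}\qquad\text{on }J^\eps:=\{x\in J:\operatorname{dist}(x,\pa J)\ge\eps L\}.
\end{equation}

Solutions belong to $H^2(\om)$ \cite[Theorem 3.2.1.2]{Gr}. Barriers on half disks bounded by support lines, together with interior estimates, show that a function vanishing on $\pa\om$ satisfies
\begin{equation}\label{lip}
\sup_{\om\cap B_{1/2}(z)}|\nabla u|\le C\sup_{\om\cap B_1(z)}(|u|+|\Delta u|).
\end{equation}
In this section $C$ denotes absolute constants. For a solution $u$ of $Q(\mu,\om)$ with $\mu>0$, set
$$
M(t)=\mu\int_\om e^ue^{-|x-t|},\qquad H[u](x)=\int\Big(\frac{u_x^2-u_y^2}{2}+\mu(e^u-1)\Big)dy,
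$$
where the last integral is over the section at $x$. This is the usual Hamiltonian with $x$ as time, see for instance \cite{Gui}.

\begin{lemma}\label{ham}
{\rm(i)} $\int_\R M^2\le CL$. In particular, for every interval $I$ with $|I|\ge1$,
\begin{equation}\label{ends}
\mu\int_{\om\cap\{x\in I\}}e^u\le C\int_IM\le C\sqrt{|I|L}.
\end{equation}
{\rm(ii)} $H[u]\ge H[\underline u]\ge0$ on $J$, where $\underline u$ is the minimal solution with the same $\mu$.
\end{lemma}

\begin{proof}
Let $q=-\pa_\nu u\ge0$. The tensor
$$
\mathbf T=\nabla u\otimes\nabla u+\big(\mu(e^u-1)-\tfrac12|\nabla u|^2\big)\mathrm{Id}
$$
is divergence free, and $\mathbf T\nu=\frac12q^2\nu$ on $\pa\om$. So, for every smooth vector field $X$,
\begin{equation}\label{poh}
\int_\om\mathbf T:DX=\frac12\int_{\pa\om}q^2X\cdot\nu .
\end{equation}

(i) Take $X=z-z_0$, for which $X\cdot\nu\ge2/3$. We get $\int_{\pa\om}q^2\le6\lm=6\int_{\pa\om}q$, hence $\int_{\pa\om}q^2\le36|\pa\om|$. The harmonic function $\zeta=\operatorname{Re}\big(1/\cosh(x-t+iy)\big)$ is comparable with $e^{-|x-t|}$ on $\Sigma_1$. Moreover $\mu\int_\om e^u\zeta=\int_{\pa\om}q\zeta$ and $\int_{\pa\om}e^{-|x-t|}\le C$. By Cauchy--Schwarz, $M(t)^2\le C\int_{\pa\om}q^2e^{-|x-t|}$. Now integrate in $t$.

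(ii) For smooth $\chi\ge0$ take $X=(\int_0^x\chi,0)$. The left side of \eqref{poh} is $\int_J\chi H[u]$, and $X\cdot\nu\ge0$. Since $u\ge\underline u$, we have $q\ge-\pa_\nu\underline u\ge0$, and the claim follows.
\end{proof}

The next lemma is a local form of the Kelvin transform argument of \cite{dFLN}.

\begin{lemma}\label{sph}
Let $\eps\in(0,\frac14)$, let $L$ be large depending only on $\eps$, and let $t\in J^\eps$. Then the functions $s\mapsto u(t,g_\pm(t)\mp s)$ are nondecreasing on $[0,\eps/5]$.
\end{lemma}

\begin{proof}
By symmetry we consider $g_-$. We may assume $|g_\pm'|\le1/10$ on $[t-1,t+1]$. Let $\delta=\eps/5$ and $P=(t,g_-(t)-\delta)$. Then $r_0=\operatorname{dist}(P,\om)\ge0.99\,\delta$.

For $r\in(r_0,2\delta]$ let $D_r=\om\cap B_r(P)$, and let $\iota_r$ be the inversion in $\pa B_r(P)$. It moves the points of $D_r$ outwards along upward rays whose slope is at least $0.4$ in absolute value, and keeps them in $B_{5\delta}(P)$. Since $h(t)\ge5\delta$, it maps $\overline\om\cap B_r(P)$ into $\om$. In $D_r$ the function $\tilde u=u\circ\iota_r$ satisfies
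$$
-\Delta\tilde u=\frac{r^4}{|z-P|^4}\,\mu e^{\tilde u}\ge\mu e^{\tilde u}.
$$
Also $\tilde u\ge u$ on $\pa D_r$, with strict inequality on $\pa\om\cap B_r(P)$.

We argue as in the moving plane method \cite{BN}. The maximum principle on sets of small measure gives $\tilde u\ge u$ in $D_r$ for $r$ near $r_0$. Whenever this inequality holds it is strict in the connected set $D_r$, and the same principle extends it to slightly larger $r$. So it holds up to $r=2\delta$. For $0<s_1<s_2\le\delta$, choose $r^2=(\delta+s_1)(\delta+s_2)$.
\end{proof}

\section{The limit problem on a strip}\label{s4}

Fix $\mu,\eps,K>0$. Let $\cK$ be the set of pairs $(h,u)\in[\eps,1]\times C(\R^2)$ such that
$$
-\Delta u=\mu e^u\text{ in }\Sigma_h,\qquad u=0\text{ outside }\Sigma_h,\qquad0\le u\le K,\quad|\nabla u|\le K .
$$
With locally uniform convergence, $\cK$ is a compact metric space. It is invariant under translations and reflections in $x$, and $H[u](x)$ is continuous on it.

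\begin{lemma}\label{strip1}
Let $(h,u)\in\cK$. Then $\mu h^2\le\mu_*$ and $u\ge U:=U_{\mu,h}$. Moreover $u=U$ in each of the following cases:

{\rm(i)} $u$ is semistable;

{\rm(ii)} $\mu h^2=\mu_*$;

{\rm(iii)} $u$ does not depend on $x$ and $H[u]\ge H[U]$.
\end{lemma}

\begin{proof}
Define $U_0=0$ and $-U_{j+1}''=\mu e^{U_j}$, $U_{j+1}(\pm h)=0$. The maximum principle for bounded functions on a strip gives $U_j\le u$. So $U_j$ increases to the smallest one dimensional solution, which proves the first assertion.

Put $\beta=u-U\ge0$ and $V=\mu e^U$, so that $-\Delta\beta=V(e^\beta-1)$. Let $\varphi>0$ be the $L^2$ normalized first eigenfunction of $-\pa_y^2-V$, and let $p(x)=\int\beta\varphi\,dy$. Integrating by parts in $y$,
\begin{align}
p''&=\kappa^2p-\int V(e^\beta-1-\beta)\varphi\,dy,\label{p}\\
H[u]-H[U]&=\int\Big(\frac{\beta_x^2-\beta_y^2}{2}+V(e^\beta-1-\beta)\Big)dy.\label{dH}
\end{align}
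Let $\chi_R(x)$ be a cutoff equal to $1$ on $[-R,R]$, with $\int(\chi_R')^2\le C/R$.

In case (i), testing semistability with $\beta\chi_R$ gives
$$
\int V\beta(\beta e^\beta-e^\beta+1)\chi_R^2\le\int\beta^2(\chi_R')^2\to0,
$$
so $\beta=0$. In case (ii), $\kappa=0$, so $p$ is concave and bounded. It is therefore constant, and \eqref{p} gives $\beta=0$. In case (iii), $\int\beta_y^2=\int V(e^\beta-1)\beta$, so \eqref{dH} equals
$$
-\int V\sum_{j\ge3}\Big(\frac j2-1\Big)\frac{\beta^j}{j!}\,dy .
$$
This is negative unless $\beta=0$.
\end{proof}

We keep the notation of this proof. For $\eta>0$ consider the compact set
$$
\cK_\eta=\{(h,u)\in\cK:\ \mu h^2\le\mu_*-\eta,\ \ H[u]\ge H[U]\text{ on }\R\}.
$$
Let $\cU\subset\cK_\eta$ consist of the \emph{unimodal} elements: those for which there is $x_0\in[-\infty,\infty]$ with $u_x\ge0$ for $x<x_0$ and $u_x\le0$ for $x>x_0$.

\begin{lemma}\label{strip2}
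The set $\cU$ is open and closed in $\cK_\eta$. For each of its elements, $\beta\to0$ uniformly as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Closedness is clear. The limits of a unimodal element as $x\to\pm\infty$ equal $U$ by Lemma \ref{strip1}(iii). In particular $\inf p=0$ on $\cU$. To prove openness it thus suffices to find $\delta>0$ such that every element of $\cK_\eta$ with $\inf p<\delta$ is unimodal.

\emph{Step 1. There is $\delta>0$ such that, for all elements of $\cK_\eta$, $p'(x)\ne0$ whenever $0<p(x)<\delta$.}

Otherwise, after translations, there is a convergent sequence in $\cK_\eta$ with $0<\delta_j=p_j(0)\to0$ and $p_j'(0)=0$. Its limit has $\beta=0$ on the section $x=0$, hence everywhere by the strong maximum principle.

The positive functions $w_j=\beta_j/\delta_j$ solve $-\Delta w_j=c_jw_j$, where the $c_j$ are bounded and tend to $V$. They vanish on the boundary and satisfy $\int w_j(0,y)\varphi_j\,dy=1$. By the Harnack inequality up to the boundary (Carleson's estimate) they are locally bounded. After rescaling the strips to a common width, a subsequence converges in $C^1_{\rm loc}(\overline\Sigma_h)$ to some $w\ge0$ with $-\Delta w=Vw$ and $w=0$ on $\pa\Sigma_h$.

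The conditions at $x=0$ give $\int w\varphi\,dy=\cosh\kappa x$. Let $\varphi^{(i)}$ be any other eigenfunction of $-\pa_y^2-V$, with eigenvalue $\kappa_i^2>\kappa^2$. Since $w\ge0$ and $|\varphi^{(i)}|\le C_i\varphi$, the coefficient $\int w\varphi^{(i)}dy$ is $O(\cosh\kappa x)$. It is also a combination of $e^{\pm\kappa_ix}$, so it vanishes. Thus $w=\varphi(y)\cosh\kappa x$, and \eqref{dH} yields
$$
\delta_j^{-2}\big(H[u_j](0)-H[U_{\mu,h_j}]\big)\to\frac12\int\big(V\varphi^2-(\varphi')^2\big)=-\frac{\kappa^2}{2}<0 .
$$
This contradicts the definition of $\cK_\eta$.

\emph{Step 2. If $\inf p<\delta$, then $\beta\to0$ at one end of the strip.}

We may assume $\beta>0$ and, after a reflection, that $p(x_1)<\delta$ and $p'(x_1)<0$ for some $x_1$. By Step 1, $p$ decreases on $[x_1,\infty)$ to a limit $p_\infty<\delta$. Any limit of translates of $u$ towards $+\infty$ lies in $\cK_\eta$ and has $p\equiv p_\infty$. Step 1 forces $p_\infty=0$. Hence $\beta\to0$ uniformly as $x\to+\infty$.

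\emph{Step 3. Moving planes.}

Choose $x_2$ such that $Ve^\beta\le V+\kappa^2/2$ for $x\ge x_2$. On $\{x>t\}$ let $w_t=\beta(2t-x,y)-\beta(x,y)$, and let $D_t=\{w_t<0,\ t<x<x_2\}$. The negative part of $w_t$ is bounded, vanishes on the boundary of the half strip, and satisfies $-\Delta w_t^-\le Ve^\beta w_t^-$. So $\xi=w_t^-\chi_R$ satisfies
$$
c\|\xi\|_{L^4}^2\le\int|\nabla\xi|^2-\Big(V+\frac{\kappa^2}{2}\Big)\xi^2\le C|D_t|^{1/2}\|\xi\|_{L^4}^2+\frac CR ,
$$
where the first inequality holds because the form is coercive on $H_0^1(\Sigma_h)$. Letting $R\to\infty$, we see that $w_t\ge0$ whenever $|D_t|$ is small. This includes all $t\ge x_2$.

Let $t_0=\inf\{t:\ w_s\ge0\text{ for all }s\ge t\}$. Then $u_x\le0$ for $x>t_0$, and we are done if $t_0=-\infty$. Otherwise $w_{t_0}>0$ or $w_{t_0}\equiv0$, by the strong maximum principle. In the first case $|D_t|\to0$ as $t\uparrow t_0$, contrary to the definition of $t_0$. So $u$ is even about $t_0$, hence unimodal.
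\end{proof}

\section{The total mass of solutions on thin convex domains}\label{s5}

\begin{proposition}\label{mass}
Let $\om_n$ be normalized convex domains with $L_n\to\infty$. Let $u_n$ be any solutions of $Q(\mu_n,\om_n)$ with $0<\mu_n\to\mu\in[0,\infty)$. Then $\mu\le\mu_*$ and
$$
\lm_n:=\mu_n\int_{\om_n}e^{u_n}=\int_{J_n}m(\mu,h_n(x))\,dx+o(L_n).
$$
\end{proposition}

We extend $u_n$ by zero and pass to subsequences freely. The \emph{translate at $t$} is the pair formed by $h_n(t)$ and by $u_n$ recentred at the midpoint of the section over $t$. If $t_n\in J_n^\eps$, then by \eqref{bulk} the recentred domains converge, along a subsequence, to a strip $\Sigma_h$ with $h\in[\eps,1]$.

\begin{proof}[Proof when $\mu>0$]
Fix $\eps\in(0,\frac14)$.

\emph{Step 1. Compactness.} Shafrir's inequality \cite{Sh} states that solutions of $-\Delta w=e^w$ in $B_r$ satisfy $\sup_{B_{r/2}}w+C_1\inf_{B_r}w\le C_2(r)$, with $C_1>0$ absolute. Apply it to $w=u_n+\log\mu_n\ge\log\mu_n$. It bounds $u_n$ at any fixed distance from $\pa\om_n$. By Lemma \ref{sph} and \eqref{lip}, $u_n$ and $|\nabla u_n|$ are then bounded over $J_n^{\eps/2}$ by some $K=K(\eps,\mu)$. The same holds for the minimal solutions $\underline u_n$.

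Hence translates at points $t_n\in J_n^\eps$ subconverge to some $(h,u)\in\cK$, and their Hamiltonians converge by dominated convergence. The corresponding limit of $\underline u_n$ is semistable, so it equals $U_{\mu,h}$ by Lemma \ref{strip1}(i). Lemma \ref{ham}(ii) now gives
\begin{equation}\label{Hlim}
H[u]\ge H[U_{\mu,h}].
\end{equation}
If $t_n$ is $2\eps$ times the midpoint of $J_n$, then $t_n\in J_n^\eps$ and $h_n(t_n)\ge1-2\eps$. So $\mu(1-2\eps)^2\le\mu_*$ by Lemma \ref{strip1}. As $\eps$ is arbitrary, $\mu\le\mu_*$.

\emph{Step 2. Reduction.} Put
$$
d_n(t)=\mu_n\int_{g_{n,-}(t)}^{g_{n,+}(t)}e^{u_n(t,y)}dy-m(\mu,h_n(t)).
$$
These functions are uniformly bounded on $J_n^\eps$. Along convergent translates they converge locally uniformly to $d(x)=\int V(e^\beta-1)\,dy\ge0$. Let $x_n^+=\sup J_n$ and $\alpha>0$. We claim that, if $x_n^+\ge3\eps L_n$, then
\begin{equation}\label{bad}
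Z_n=\{t\in J_n^\eps:\ t\ge0,\ |d_n(t)|\ge\alpha\}\quad\text{has measure }o(L_n).
\end{equation}
By symmetry the same then holds on the negative side. The part of $J_n$ not covered by these two statements lies in two intervals of length $3\eps L_n$. Thus \eqref{ends} gives
$$
\limsup_{n\to\infty}\frac1{L_n}\int_{J_n}|d_n|\le\alpha+C\sqrt\eps,
$$
and the proposition follows.

\emph{Step 3. Proof of \eqref{bad}.} By Lemma \ref{strip1}(ii) and the compactness of $\cK$, there is $\eta>0$ such that $d<\alpha$ for all elements with $\mu h^2\ge\mu_*-\eta$. So, for large $n$,
$$
Z_n\subset I_n:=\{t\in J_n^\eps:\ t\ge0,\ \mu h_n(t)^2\le\mu_*-\eta\}.
$$
We may assume $I_n\ne\emptyset$. Since $h_n$ is nonincreasing for $t\ge0$, $I_n$ is an interval with right endpoint $r_n=x_n^+-\eps L_n$. By Step 1 and \eqref{Hlim}, the translates at $t\in I_n$ form a continuous path which stays within $o(1)$ of $\cK_\eta$.

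For $t>x_n^+/2$ the reflection of $\om_n\cap\{x>t\}$ in the line $x=t$ lies in $\om_n$, because the sections are nested. Moving planes \cite{BN} then give $\pa_xu_n\le0$ for $x>x_n^+/2$. Since $r_n-x_n^+/2\ge\eps L_n/2\to\infty$, the translate at $r_n$ is within $o(1)$ of $\cU$. By Lemma \ref{strip2}, $\cU$ and $\cK_\eta\setminus\cU$ are disjoint compact sets. Therefore the \emph{whole} path stays within $o(1)$ of $\cU$.

For an element of $\cU$ the set $\{d\ge\alpha\}$ is an interval. Its length is less than some $R$ independent of the element. Indeed, otherwise a limit of translates would be an element of $\cU$ with $d\ge\alpha$ everywhere, contrary to Lemma \ref{strip2}. It follows that, for fixed $R'>R$ and large $n$, no two points of $Z_n$ have distance in $[R,R']$. So $|Z_n|\le R(1+L_n/R')$. Letting $R'\to\infty$ proves \eqref{bad}.
\end{proof}

When $\mu=0$ bubbles may form. We show that two of them cannot remain at bounded distance, in the spirit of the theorem of Grossi and Takahashi \cite{GT} for a fixed convex domain.

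\begin{proof}[Proof when $\mu=0$]
Suppose that $\lm_n\ge cL_n$ for some $c>0$. Let $\sigma_n=\mu_ne^{u_n}1_{\om_n}dz$ and $s_n(t)=\sigma_n(\{|x-t|\le1\})$. Then $\int s_n=2\lm_n$ and $s_n\le eM_n$. By Lemma \ref{ham}(i), for $\eps$ small and $K$ large, the set
$$
\{t\in J_n^\eps:\ s_n(t)\ge c/2,\ M_n(t)\le K\}
$$
has measure at least $c'L_n$ with $c'>0$. It therefore contains points $t_n,t_n'$ with $4\le t_n'-t_n\le R$, for some fixed $R$. Recentre at $t_n$.

Now $\int e^{-|x|}d\sigma_n\le K$, so $\sigma_n$ converges vaguely to a measure $\sigma$ on $\overline\Sigma_h$. This measure charges both $\{x\le1\}$ and $\{x\ge3\}$. By Lemma \ref{sph}, applied with $\eps/2$, it does not charge $\pa\Sigma_h$.

The Green function of $\Sigma_1$ satisfies $\int G_{\Sigma_1}(z,z')\,dy\le Ce^{-\pi|x-x'|/2}$. By comparison, $\int u_n(x,y)\,dy\le CKe^{|x|}$. By Brezis and Merle \cite[Corollary 4]{BM}, such a local $L^1$ bound implies that $u_n$ is uniformly bounded near each $z\in\Sigma_h$ with $\sigma(\{z\})<4\pi$. As $\mu_n\to0$, the measure $\sigma$ is a sum of atoms, with finitely many in each bounded set.

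Away from the atoms, $u_n$ and $\nabla u_n$ are locally bounded up to the boundary, by Lemma \ref{sph} and \eqref{lip}. So $u_n$ converges to a function $u$ with $-\Delta u=\sigma$ and $u=0$ on $\pa\Sigma_h$. The Fourier coefficients in $y$ of the harmonic function $u-G_{\Sigma_h}\sigma$ are $O(e^{|x|})$. Since $\pi/(2h)>1$, they vanish, and $u=G_{\Sigma_h}\sigma$.

Choose $s\in(1,3)$ such that the line $x=s$ contains no atom. Write $u=u^l+u^r$, where $u^l$ and $u^r$ are the potentials of the atoms to the left and to the right of this line. Let $\phi_j$ be the orthonormal sine basis of $(-h,h)$, and $k_j=j\pi/(2h)$. Near $x=s$,
$$
u^l=\sum a_je^{-k_jx}\phi_j(y),\qquad u^r=\sum b_je^{k_jx}\phi_j(y).
$$
Therefore
$$
\lim_nH[u_n](s)=\frac12\int_{x=s}(u_x^2-u_y^2)\,dy=-2\sum k_j^2a_jb_j=2\int_{x=s}u^l_xu^r_x\,dy .
$$
The Green function of a strip is strictly decreasing in $|x-x'|$, so $u^l_x<0<u^r_x$ on this line. The limit is thus negative, which contradicts Lemma \ref{ham}(ii). Hence $\lm_n=o(L_n)$.
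\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}{\rm(b)}]
Testing $Q(\mu,\om)$ with the first eigenfunction shows that $\mu$ is at most the first Dirichlet eigenvalue of $\om$, hence at most that of $B_{2/3}$. Consider any sequence of normalized domains with $N\to\infty$, and any solutions with $\lm_n>0$. Along a subsequence $\mu_n$ converges. Proposition \ref{mass} and the monotonicity of $m$ then give $\lm_n\le\Lambda(\om_n)+o(L_n)$. Applied to the endpoints of $\cG$, the proposition gives $\lm_\cG=\Lambda(\om_n)+o(L_n)$. Since $\Lambda\ge\mu_*|\om|\ge\mu_*L$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $\bar h$ and $\bar m$ be the averages of $h$ and $m(\mu_*,h)$ over $J$. Then $N\sim2L/\bar h$, so $\Lambda/N\sim\bar h\bar m/2$. We have $\bar h\le1$ and $\bar m\le4$, with equality for rectangles.

By concavity $|\{h>s\}|\ge(1-s)L$ for $s\in(0,1)$, with equality for triangles. Hence $\bar h\ge\frac12$ and
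$$
\bar m\ge\int_0^1m(\mu_*,s)\,ds=4\int_0^{\theta_*}\sinh\theta\;d\Big(\frac{\theta}{\cosh\theta}\Big)=4\Big(1-\frac{\theta_*^2}{2}\Big),
$$
again with equality for triangles. For $\om_\rho$ we have $h(x)=\sqrt{1-\rho^2x^2}$.
\end{proof}

\section{The Entropy has a corner}\label{s6}

We consider a sequence of normalized convex domains with $A=|\om|\to\infty$, and omit the index. Let $\tau=G1$, let $\tau_0$ be $\tau$ minus its average, and let $W=\int\tau_0^2=A^3v$. Since $0\le\tau\le(1-y^2)/2$, the operator $G$ has norm at most $\frac12$ on every $L^p(\om)$.

The image of $\om$ under the homothety of ratio $\frac12$ about $z_0$ has distance at least $\frac13$ from $\pa\om$, so $\tau\ge\frac1{36}$ there. Also $\tau\le C\operatorname{dist}(\cdot,\pa\om)$ by \eqref{lip}. Thus
\begin{equation}\label{two}
|\{\tau\ge\tfrac1{36}\}|\ge cA,\qquad|\{\tau\le\tfrac1{72}\}|\ge cA,\qquad W\asymp A .
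\end{equation}

Write a density as $\omega=(1+f)/A$, where $f\ge-1$ and $\int f=0$. With $j(f)=(1+f)\log(1+f)-f\ge0$, set
$$
I(f)=A\big(\log A-\cS(\omega)\big)=\int j(f),\qquad
e(f)=A^2\big(\cE(\omega)-E_0\big)=\int f\tau_0+\frac12\int fGf .
$$
The relevant scales are $\ell=\frac13\log A$ and
$$
k=\frac{\hat\lm}{A}\asymp A^{-1/3}\ell^{1/3},\qquad e_*=kW\asymp A^{2/3}\ell^{1/3},\qquad I_*=k^2W\asymp A^{1/3}\ell^{2/3}.
$$
The energy $E_0+tv\hat\lm$ corresponds to $e(f)=te_*$, and we call it \emph{level $t$}. Note that $I_*/A=v\hat\lm^2$. The definition of $\hat\lm$ gives
\begin{equation}\label{scales}
kI_*\sim108\pi\ell,\qquad\gamma^2I_*^2\sim32\pi\ell\,e_* .
\end{equation}

Put $\Phi_t(s)=\frac12(t-s)^2+\gamma\sqrt s$. Then $\Phi_t(s)-\Phi_t(0)=s\,(s/2+\gamma/\sqrt s-t)$. The function $s/2+\gamma/\sqrt s$ has minimum $1$, attained only at $s=\frac23$. So the minimizers of $\Phi_t$ on $[0,\infty)$ are
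\begin{equation}\label{mins}
s=0\ \text{ if }t<1,\qquad s\in\{0,\tfrac23\}\ \text{ if }t=1,\qquad\text{all positive if }t>1 .
\end{equation}

\begin{lemma}\label{test}
Let $t_n\to t\ge0$ and $s\ge0$. For large $n$ there are densities at level $t_n$ with $I(f)=(\Phi_t(s)+o(1))I_*$.
\end{lemma}

\begin{proof}
Let $B$ be the disk of area $A^{-1/3}$ centred at $z_0$, let $b=(8\pi se_*/\ell)^{1/2}$, and take
$$
f=rk\tau_0+b\Big(\frac{1_B}{|B|}-\frac1A\Big),
$$
with $r$ in a bounded interval. Comparison with $B_{2/3}(z_0)$ and $\Sigma_1$ gives $G(z,z')=-\frac1{2\pi}\log|z-z'|+O(1)$ on $B\times B$. So the average of $G$ there is $\frac{\ell}{4\pi}+O(1)$, and
$$
e(f)=rkW+\frac{b^2\ell}{8\pi}+O(b+b^2+k^2A)=(r+s+o(1))e_* ,
$$
uniformly in $r$. By continuity, $e(f)=t_ne_*$ for some $r=t-s+o(1)$.

Outside $B$ we have $f=rk\tau_0+o(k)$, which contributes $(r^2/2+o(1))I_*$ to $I(f)$. If $s>0$, the disk contributes
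$$
(1+o(1))\,b\log(b/|B|)\sim2b\ell\sim\gamma\sqrt s\,I_*
$$
by \eqref{scales}. If $s=0$, it contributes $o(I_*)$.
\end{proof}

Set $T=A^{1/3}/\ell$, so that $\log T\sim\ell$ and $kT\to0$.

\begin{lemma}\label{max}
Consider solutions of the {\rm(MVP)} at levels $0\le t_n\to t$, with multipliers $\lm$. Then $I(f)/I_*\to\Phi(t)$. Moreover, along a subsequence there is a minimizer $s$ of $\Phi_t$ such that:

{\rm(i)} $\lm/\hat\lm\to t-s$;

{\rm(ii)} if $s>0$, then $\sup f>T$ for large $n$;

{\rm(iii)} if $s=0$, then the solution lies on $\cG$ for large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{test}, $I(f)\le(\Phi(t)+o(1))I_*$. Put
$$
f_1=f1_{\{|f|\le1/\ell\}},\qquad f_2=f1_{\{f>T\}},\qquad I_i=\int j(f_i).
$$
Then $I_1+I_2\le I(f)$.

\emph{The linear term.} Since $j(f)\ge c\min(f^2,|f|)$, we have
\begin{equation}\label{lin}
\int|f-f_1|\le C\ell I_*=o(e_*),\qquad\int f_1^2=(2+o(1))I_1 .
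\end{equation}

\emph{The quadratic term.} For the same reason, $\int(f-f_2)^2\le CTI_*=o(e_*)$. Let $b=\int f_2$. From $j(f)\ge f(\log f-1)$ for $f>0$ we obtain
$$
0\le\int_{\{f>T\}}f\log(f/T)\le I_2-b(\log T-1).
$$
In particular $b\le CI_*/\ell$ and $bT=o(e_*)$.

Fix $\alpha\in(0,4\pi)$. Comparison with $G_{\Sigma_1}$ gives $\int(e^{\alpha G(z,z')}-1)\,dz'\le C_\alpha$. We use the elementary inequality $a\xi\le a\log^+(a/T)+T(e^\xi-1)$, valid for $a,\xi\ge0$, with $a=f_2(z')$ and $\xi=\alpha G(z,z')$. It yields
\begin{equation}\label{sup}
\alpha\|Gf_2\|_\infty\le I_2-b(\log T-1)+C_\alpha T .
\end{equation}
Multiply by $b$ and maximize the resulting quadratic expression in $b$:
$$
\int f_2Gf_2\le\frac{I_2^2}{4\alpha(\log T-1)}+o(e_*).
$$
The right side is $O(e_*)$. By the Cauchy--Schwarz inequality for the positive operator $G$, the terms of $\int fGf$ which contain $f-f_2$ are therefore $o(e_*)$. Letting $\alpha\uparrow4\pi$, we find
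\begin{equation}\label{quad}
\frac12\int fGf=\frac12\int f_2Gf_2+o(e_*)\le\frac{I_2^2}{32\pi\ell}+o(e_*).
\end{equation}

\emph{The limit.} Along a subsequence, $I_1/I_*\to i_1$, $I_2/I_*\to i_2$ and $\frac1{2e_*}\int fGf\to s\ge0$. By \eqref{lin}, $\frac1{e_*}\int f_1\tau_0\to t-s$, and Cauchy--Schwarz gives $i_1\ge\frac12(t-s)^2$. By \eqref{quad} and \eqref{scales}, $i_2\ge\gamma\sqrt s$. Hence
$$
\Phi(t)\ge\limsup I(f)/I_*\ge\liminf I(f)/I_*\ge i_1+i_2\ge\Phi_t(s)\ge\Phi(t).
$$
So equality holds throughout. Thus $s$ minimizes $\Phi_t$, $i_1=\frac12(t-s)^2$ and $i_2=\gamma\sqrt s$. This proves the first assertion and (ii).

\emph{Proof of {\rm(i)}.} Expanding the square, we get
$$
\int\big(f_1-(t-s)k\tau_0\big)^2=o(k^2A).
$$
We also have $|\{f\ne f_1\}|\le C\ell^2I_*=o(A)$ and $\int|Gf|\le\int|f|=o(A)$. Therefore, uniformly outside a set of measure $o(A)$,
$$
\log(1+f)=k\big((t-s)\tau_0+o(1)\big),\qquad Gf=o(1).
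$$
On the other hand (M2) says that $\log(1+f)=\frac{\lm}{A}(\tau+Gf)+\text{const}$. By \eqref{two}, there are two points outside the exceptional set at which the values of $\tau$ differ by at least $\frac1{72}$. Subtracting the identities at these points gives (i).

\emph{Proof of {\rm(iii)}.} First, $\lm\ge0$. Indeed, if $\lm<0$, then $\omega$ is a nonuniform critical point of the convex functional $-\cS+|\lm|\cE$, hence its minimizer. Comparison with the uniform density would give $\cE(\omega)<E_0$.

By (i) and \eqref{sup},
\begin{equation}\label{ubound}
0\le u=\frac\lm A\big(\tau+G(f-f_2)+Gf_2\big)\le Ck(T+I_2).
\end{equation}
If $s=0$, then $I_2=o(I_*)$, so $\|u\|_\infty=o(\ell)$ by \eqref{scales}. Hence $1+f=Ae^u/\int e^u\le e^u<T$ for large $n$. This means that $I_2=0$, and now \eqref{ubound} gives $\|u\|_\infty\to0$. Since $\mu\le\lm/A\to0$ and the first Dirichlet eigenvalue of $\om$ is at least $\pi^2/4$, the solution $u$ is strictly stable. It is thus minimal, and it lies on $\cG$.
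\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The expansion of $S$ in (c) is the first assertion of Lemma \ref{max}.

Call a maximizer \emph{diffuse} if it lies on $\cG$. In that case $1+f\le\cosh^2\theta_*<4$. Call it \emph{condensed} if $\sup f>T$. Lemma \ref{max} applies to arbitrary sequences of domains and levels. Together with \eqref{mins}, it gives the following for each $\eps>0$ and all large $N$: every maximizer at a level $t\in[0,2]$ has $0\le\lm\le3\hat\lm$ and is either diffuse or condensed; it is diffuse if $t\le1-\eps$, and condensed if $t\ge1+\eps$.

Fix such a domain, and let $\mathcal M$ be the set of pairs $(\lm,\omega)$ of maximizers at levels in $[0,2]$. By \eqref{ubound} the corresponding solutions are uniformly bounded. Since $S$ is continuous, $\mathcal M$ is compact in $\R\times C(\overline\om)$. Its diffuse and condensed parts are separated by the value of $\sup f$, so both are compact.

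Let $E_{\rm tr}$ be the least energy of a condensed element of $\mathcal M$. Its level tends to $1$, that is, $E_{\rm tr}-E_0\sim v\hat\lm$. On $[E_0,E_{\rm tr})$ all maximizers are diffuse. By Lemma \ref{mono} they are unique and depend analytically on $E$, with $S'=-\lm$ and $d\lm/dE>0$. This proves (a).

By compactness there is also a diffuse maximizer at $E_{\rm tr}$. If $\lm_-$ is its multiplier, the left derivative of $S$ at $E_{\rm tr}$ is $-\lm_-$. Lemma \ref{max} and \eqref{mins} give $\lm_-\sim\hat\lm$. They also show that every condensed maximizer at $E_{\rm tr}$ has $s=\frac23$, hence $\lm\sim\hat\lm/3$. Let $\lm_+$ be the least multiplier of a maximizer at $E_{\rm tr}$. Then $\lm_+\sim\hat\lm/3$.

We check that the right derivative is $-\lm_+$. Given $(\lm,\omega)\in\mathcal M$ with energy $E$, put $\psi_0=G\omega-\int\omega\,G\omega$ and $a=\int\omega\psi_0^2>0$. For small $r$, the density $\omega(1+r\psi_0)$ has energy $E+ra+O(r^2)$ and entropy $S(E)-r\lm a+O(r^2)$. Therefore
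\begin{equation}\label{semi}
S(E+\delta)\ge S(E)-\lm\delta-C\delta^2\qquad\text{for small }|\delta|,
\end{equation}
uniformly on the compact set $\mathcal M$. For $\delta>0$, apply \eqref{semi} at $E_{\rm tr}$ and at $E_{\rm tr}+\delta$. If $\lm_\delta$ is the multiplier of a maximizer at the latter energy, we get
$$
-\lm_+-C\delta\le\frac{S(E_{\rm tr}+\delta)-S(E_{\rm tr})}{\delta}\le-\lm_\delta+C\delta .
$$
By compactness $\liminf_{\delta\downarrow0}\lm_\delta\ge\lm_+$, so the quotient tends to $-\lm_+$.

Finally, consider the points $(t,\lm/\hat\lm)$ associated with $\mathcal M$. By Lemma \ref{max}, the diffuse ones lie within $o(1)$ of $\{(t,t):0\le t\le1\}$. The condensed ones lie within $o(1)$ of
$$
\{(t,t-s):\ 1\le t\le2,\ s>0\text{ minimizes }\Phi_t\}.
$$
These two sets are at positive distance, because a positive minimizer satisfies $\gamma/\sqrt s\le t\le2$. So, for large $N$, the maximizers which have $E\le E_0$ or are diffuse elements of $\mathcal M$ are at positive distance from all the others in the $(E,\lm)$ plane. This completes the proof of (b) and (c).
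\end{proof}

\end{document}
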